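\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sd}{{\rm sd}}
\newcommand{\lL}{{\mathcal L}}

\begin{document}
\title[Real roots and subdivisions of cubical complexes]
{An elementary proof of real-rootedness for barycentric
subdivisions of cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Athanasiadis' theorem that, for an
$n$-dimensional cubical complex with nonnegative cubical $h$-vector, the
$h$-polynomial of the barycentric subdivision is real-rooted and
interlaced by the type $B$ Eulerian polynomial $B_n(x)$. An observation
on unimodal sequences of real numbers determines the signs of the
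$h$-polynomial at the roots of $B_n(x)$, and the intermediate value
theorem does the rest. No result from the theory of interlacing sequences
of polynomials is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The face numbers of a triangulation satisfy strong inequalities whenever
its $h$-polynomial has only real roots, and so it is of interest to know
which triangulations have this property, and why. Brenti and
Welker~\cite{BW08} established it for the barycentric subdivision
$\sd(\Delta)$ of every simplicial complex $\Delta$ with nonnegative
$h$-vector, and asked about barycentric subdivisions of arbitrary convex
polytopes. A recent preprint of Faustini, Ferroni and Piazza~\cite{FFP26}
gives a counterexample in dimension $140$.

For cubical polytopes, a case proposed by Mohammadi and
Welker~\cite{MW17}, the answer is positive. Hlavacek and
Solus~\cite{HS20} treated those which admit a special kind of shelling,
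and Athanasiadis \cite[Theorem~1.1 and Corollary~3.5]{Ath21} proved the
following general statement. The terminology is explained in
Section~\ref{sec:enu}.

\begin{theorem}[\cite{Ath21}] \label{thm:main}
Let $\lL$ be an $n$-dimensional cubical complex with nonnegative cubical
$h$-vector. Then all roots of $h(\sd(\lL),x)$ are real and negative, and
$B_n(x)$ interlaces $h(\sd(\lL),x)$.

In particular, these conclusions hold if $\lL$ is shellable, and they
hold for $h(\sd(Q),x)$ if $Q$ is a cubical polytope of dimension $n+1$.
\end{theorem}

The proof in~\cite{Ath21} expands $h(\sd(\lL),x)$ in terms of polynomials
$p^B_{n,k}(x)$, which are defined by means of relative simplicial
complexes. It uses the known $h$-polynomial of the subdivided cube and
Stanley's reciprocity theorem for triangulated balls. Two successive
recurrences are derived for the $p^B_{n,k}(x)$, and then two general
results are invoked (see \cite[Section~7.8]{Bra15} and~\cite{SV15}): a
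recurrence of the second type preserves interlacing sequences of
polynomials, and nonnegative combinations of such a sequence are
real-rooted and interlaced by its first term. Br\"and\'en and Saud Maia
Leite~\cite{BS24} have extended the real-rootedness statement to
$r$-cubical posets, within a theory of chain polynomials of totally
nonnegative matrices which rests on the same two results.

This paper gives a proof which needs none of these tools. We keep the
expansion of~\cite{Ath21}, which follows in a few lines by counting
multichains, but we do not study the roots of its individual terms, other
than those of $B_n(x)$. Instead, we evaluate the terms, suitably scaled,
at one fixed negative number. The resulting sequence of $n+2$ real
numbers is unimodal up to sign (Proposition~\ref{prop:unimodal}). At a
root of $B_n(x)$ it begins and ends with zero, so its terms cannot have
opposite signs. This gives the sign of $h(\sd(\lL),x)$ at every root of
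$B_n(x)$, which is enough to locate all its roots. The only analytic
tools are Rolle's theorem and the intermediate value theorem. The
argument also shows that the interlacing is strict, unless
$h_1(\lL)=\cdots=h_n(\lL)=0$.

The idea of fixing a negative number and counting sign changes comes from
spline theory, where Rolle type arguments control the zeros of splines
satisfying $S(t+1)=\lambda S(t)$ with $\lambda<0$; see
\cite{dBS76, Sch73}. Proposition~\ref{prop:unimodal} is a discrete
version of that idea. As in~\cite{Ath21}, cubical complexes are allowed
to be regular cell complexes.

\section{Face enumeration and subdivisions}
\label{sec:enu}

This section fixes definitions and notation. All complexes are finite.

\subsection{Polynomials and sequences}
\label{sec:poly}

If $a(m)$ is a polynomial in $m$ of degree at most $n$, then
$(1-x)^{n+1}\sum_{m\ge0}a(m)x^m$ is a polynomial in $x$ of degree at most
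$n$ \cite[Corollary~4.3.1]{StaEC1}. The \emph{Eulerian polynomial of type
$B$} can be defined in this way \cite[Equation~(13.3)]{Pet15}, by
\[ \frac{B_n(x)}{(1-x)^{n+1}} \ = \ \sum_{m\ge0}(2m+1)^n x^m . \]
Thus $B_n(x)$ has degree at most $n$ and $B_n(0)=1$.

A real-rooted polynomial with roots $\alpha_1\ge\cdots\ge\alpha_n$
\emph{interlaces} a real-rooted polynomial of degree $n$ or $n+1$ with
roots $\beta_1\ge\beta_2\ge\cdots$ if
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$.

A sequence $(a_0,\dots,a_r)$ of real numbers, of arbitrary signs, is
\emph{unimodal} if $a_0\le\cdots\le a_j\ge\cdots\ge a_r$ for some
$0\le j\le r$. In that case,
\begin{equation} \label{eq:min}
a_k \ \ge \ \min(a_i,a_l) \qquad \text{whenever } i\le k\le l.
\end{equation}

\subsection{Cubical complexes}

A \emph{cubical complex} is a regular cell complex $\lL$ in which the
poset of faces of each nonempty cell is isomorphic to that of a cube. A
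convex polytope is \emph{cubical} if its proper faces form a cubical
complex. Suppose that $\lL$ has dimension $n\ge0$ and has $f_k$ faces of
dimension $k$. Adin's \emph{cubical $h$-vector}~\cite{Ad96}, divided by
$2^n$ as in \cite{Ath21, EH00}, is the sequence of numbers
$h_k=h_k(\lL)$, for $0\le k\le n+1$, determined by $h_0=1$ and
\begin{equation} \label{eq:cub-h}
\sum_{k=0}^n (h_k+h_{k+1})\,x^k \ = \
\sum_{k=0}^n f_k\,x^k\left(\frac{1-x}{2}\right)^{n-k}.
\end{equation}

\subsection{Barycentric subdivisions and shellings}
\label{sec:shell}

The \emph{barycentric subdivision} $\sd(\lL)$ of an $n$-dimensional
regular cell complex $\lL$ is the simplicial complex of all chains of
nonempty faces of $\lL$, including the empty chain. Its
\emph{$h$-polynomial} is given by
\begin{equation} \label{eq:sd-h}
\frac{h(\sd(\lL),x)}{(1-x)^{n+1}} \ = \
\sum_{F\in\sd(\lL)}\left(\frac{x}{1-x}\right)^{|F|}.
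\end{equation}
For a polytope $Q$, passing from the boundary complex $\partial Q$ to the
complex of all faces raises the dimension by one and multiplies the
right-hand side by $1/(1-x)$. Hence $h(\sd(Q),x)=h(\sd(\partial Q),x)$.

Suppose that all facets (maximal faces) of $\lL$ have dimension $n$. An
ordering $\tau_1,\dots,\tau_r$ of the facets is a \emph{shelling} if
either $n=0$, or $\partial\tau_1$ has a shelling and, for each $j\ge2$,
the faces of $\tau_j$ which lie in earlier facets form a pure
$(n-1)$-dimensional complex whose facets are an initial segment of a
shelling of $\partial\tau_j$. A complex with a shelling is
\emph{shellable}.

Boundary complexes of convex polytopes are shellable~\cite{BM71}, and
shellable cubical complexes have nonnegative cubical $h$-vector
\cite[Theorem~5~(iii)]{Ad96} (see also Remark~\ref{rem:shell}). Exactly
as in~\cite{Ath21}, these two facts reduce Theorem~\ref{thm:main} to its
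first paragraph.

\section{The sign alternation}
\label{sec:sign}

This section proves Theorem~\ref{thm:main}. The proof is concerned with
the following array.

\begin{definition} \label{def:q}
For $n\ge0$ and $0\le k\le n+1$, let
\[ q_{n,k}(x) \ = \ \begin{cases}
\ \sum_{m\ge0}\,(2m+1)^n x^m, & \text{if $k=0$,}\\[4pt]
\ \sum_{m\ge0}\,2m\,(2m-1)^{k-1}(2m+1)^{n-k}x^m,
  & \text{if $1\le k\le n$,}\\[4pt]
\ \sum_{m\ge1}\,(2m-1)^n x^m, & \text{if $k=n+1$.}
\end{cases} \]
\end{definition}

These series are rational functions with no pole other than $x=1$, and as
such they can be evaluated at every negative number.
Table~\ref{tab:q} illustrates the case $x=-1$, which is a root of
$B_n(x)$ for odd $n$. Shifting the index of summation gives
\begin{equation} \label{eq:ends}
q_{n,n+1}(x) \ = \ x\,q_{n,0}(x) \ = \ \frac{xB_n(x)}{(1-x)^{n+1}} .
\end{equation}
For $n\ge1$, passing from $k$ to $k+1$ changes a single factor in the
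coefficient of $x^m$. It replaces $2m+1$ by $2m$ if $k=0$, $2m$ by $2m-1$
if $k=n$, and $2m+1$ by $2m-1$ otherwise. Therefore,
\begin{equation} \label{eq:diff}
q_{n,k}(x)-q_{n,k+1}(x) \ = \ \begin{cases}
q_{n-1,k}(x), & \text{if $k\in\{0,n\}$,}\\
2q_{n-1,k}(x), & \text{if $0<k<n$.} \end{cases}
\end{equation}

\begin{table}[hptb]
\begin{center}
\begin{tabular}{|l||r|r|r|r|r|r|r|} \hline
 & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$ & $k=6$ \\ \hline\hline
$n=0$ & $1$ & $-1$ & & & & & \\ \hline
$n=1$ & $0$ & $-1$ & $0$ & & & & \\ \hline
$n=2$ & $-1$ & $-1$ & $1$ & $1$ & & & \\ \hline
$n=3$ & $0$ & $1$ & $3$ & $1$ & $0$ & & \\ \hline
$n=4$ & $5$ & $5$ & $3$ & $-3$ & $-5$ & $-5$ & \\ \hline
$n=5$ & $0$ & $-5$ & $-15$ & $-21$ & $-15$ & $-5$ & $0$ \\ \hline
\end{tabular}
\medskip
\caption{The numbers $2q_{n,k}(-1)$ for $n\le5$.}
\label{tab:q}
\end{center}
\end{table}

We need three short propositions. The first is the key observation.

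\begin{proposition} \label{prop:unimodal}
For all $n\ge0$ and $x<0$, either the sequence
$(q_{n,k}(x))_{0\le k\le n+1}$ or its negative is unimodal.
\end{proposition}

\begin{proof}
For $n=0$ there are only two terms. Let $n\ge1$. By induction, there is a
sign $\varepsilon=\pm1$ such that the numbers
$b_k=\varepsilon q_{n-1,k}(x)$, for $0\le k\le n$, form a unimodal
sequence. By~(\ref{eq:min}), its nonnegative terms occupy consecutive
positions. They include $b_0$ or $b_n$, because $b_n=xb_0$
by~(\ref{eq:ends}). Hence they form a final or an initial segment.

Set $a_k=\varepsilon q_{n,k}(x)$. By~(\ref{eq:diff}), $a_k\ge a_{k+1}$ if
and only if $b_k\ge0$. Thus $(a_k)$ is unimodal in the first case, and
$(-a_k)$ is unimodal in the second.
\end{proof}

The real-rootedness of $B_n(x)$ is well known (see, for
instance,~\cite{Bre94}). We include the standard argument, which gives
the signs we need.

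\begin{proposition} \label{prop:rolle}
For $n\ge1$, the polynomial $B_n(x)$ has $n$ simple roots
$0>\rho_1>\cdots>\rho_n$, and $B_{n-1}(\rho_i)$ has sign $(-1)^{i-1}$.
\end{proposition}

\begin{proof}
The rational functions
\[ \varphi_n(t) \ = \ \frac{tB_n(-t^2)}{(1+t^2)^{n+1}} \ = \
   \sum_{m\ge0}(-1)^m(2m+1)^n t^{2m+1} \]
vanish at $0$, tend to $0$ at infinity and satisfy
$\varphi_n(t)=t\varphi'_{n-1}(t)$. By induction, starting from
$B_0(x)=1$, the roots of $B_{n-1}(x)$ are simple and cut $(-\infty,0)$
into $n$ open intervals. Rolle's theorem, applied to $\varphi_{n-1}$ on
$[0,\infty)$, gives a root of $B_n(x)$ in each of them. These are all the
roots, since $\deg B_n(x)\le n$. As $B_{n-1}(0)=1$, the sign of
$B_{n-1}(x)$ on the $i$th interval from the right is $(-1)^{i-1}$.
\end{proof}

The third proposition is the expansion found in~\cite{Ath21} (see
Remark~\ref{rem:credit}). We derive it by the usual count of multichains
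\cite[Section~3.12]{StaEC1}.

\begin{proposition} \label{prop:expand}
For every $n$-dimensional cubical complex $\lL$,
\begin{equation} \label{eq:expand}
h(\sd(\lL),x) \ = \ (1+h_{n+1}x)\,B_n(x) \, + \,
2(1-x)^{n+1}\sum_{k=1}^n h_k\,q_{n,k}(x).
\end{equation}
\end{proposition}

\begin{proof}
The series~(\ref{eq:sd-h}) has constant term $1=h_0$. For $m\ge1$, its
coefficient $Z(m)$ of $x^m$ counts the multichains
$\sigma_1\subseteq\cdots\subseteq\sigma_m$ of nonempty faces of $\lL$.
Fix $\sigma_m$ and identify it with $[0,1]^k$. As we descend from
$\sigma_m$ to $\sigma_1$, each of the $k$ coordinates either stays free,
or is set to $0$ or $1$ at one of the $m-1$ steps. This gives $(2m-1)^k$
multichains, so $Z(m)=\sum_{k}f_k(2m-1)^k$. Setting $x=(2m-1)/(2m+1)$
in~(\ref{eq:cub-h}) and multiplying by $(2m+1)^n$, we get
\begin{align}
Z(m) \ &= \ \sum_{k=0}^n(h_k+h_{k+1})(2m-1)^k(2m+1)^{n-k} \label{eq:Z}\\
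&= \ (2m+1)^n+\sum_{k=1}^n 4m\,h_k(2m-1)^{k-1}(2m+1)^{n-k}
   +h_{n+1}(2m-1)^n. \notag
\end{align}
Hence the series equals
$q_{n,0}(x)+2\sum_{k=1}^n h_kq_{n,k}(x)+h_{n+1}q_{n,n+1}(x)$, and the
result follows from~(\ref{eq:ends}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H(x)=h(\sd(\lL),x)$. If $h_k=0$ for all $1\le k\le n$ (in
particular, if $n=0$), then $H(x)=(1+h_{n+1}x)B_n(x)$. Its roots are
those of $B_n(x)$ and at most one further negative number, so the result
holds. Assume from now on that $h_k>0$ for some $1\le k\le n$.

Let $\rho_i$ be a root of $B_n(x)$, numbered as in
Proposition~\ref{prop:rolle}. By Proposition~\ref{prop:unimodal}, the
numbers $a_k=\varepsilon q_{n,k}(\rho_i)$ form a unimodal sequence for
some $\varepsilon=\pm1$. We have $a_0=a_{n+1}=0$ by~(\ref{eq:ends}), so
all $a_k$ are nonnegative. Moreover, (\ref{eq:ends}) and~(\ref{eq:diff})
give
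\[ q_{n,1}(\rho_i)=-q_{n-1,0}(\rho_i), \qquad
   q_{n,n}(\rho_i)=\rho_i\,q_{n-1,0}(\rho_i), \]
and both numbers have sign $(-1)^i$ by Proposition~\ref{prop:rolle}. Thus
$\varepsilon=(-1)^i$ and $a_k\ge\min(a_1,a_n)>0$ for $1\le k\le n$. From
(\ref{eq:expand}) we conclude that
\[ (-1)^iH(\rho_i) \ > \ 0 \qquad \text{for } 1\le i\le n. \]

Since also $H(0)=1$, there is a root of $H(x)$ in each of the $n$
intervals $(\rho_1,0)$, $(\rho_2,\rho_1),\dots,(\rho_n,\rho_{n-1})$. The
second summand in~(\ref{eq:expand}) has degree at most $n$, by
Section~\ref{sec:poly}. So if $h_{n+1}=0$, we have found all the roots.
If $h_{n+1}>0$, then $H(x)$ has the same leading term as
$h_{n+1}xB_n(x)=h_{n+1}x\prod_i(1-x/\rho_i)$. It therefore has degree
$n+1$ and sign $(-1)^{n+1}$ near $-\infty$, and its last root lies in
$(-\infty,\rho_n)$. In both cases the roots of $H(x)$ are real, negative
and strictly interlaced by those of $B_n(x)$. The statements about
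shellable complexes and polytopes follow, as explained in
Section~\ref{sec:shell}.
\end{proof}

\begin{remark} \label{rem:credit}
By \cite[Proposition~3.3~(f)]{Ath21}, the polynomial $p^B_{n,k}(x)$
equals $(1-x)^{n+1}q_{n,k}(x)$ for $k\in\{0,n+1\}$ and twice that
otherwise. Under this translation, (\ref{eq:diff}) and (\ref{eq:expand})
become Proposition~3.3~(d) and Theorem~3.2 of~\cite{Ath21}. The
intermediate result of that paper that the $p^B_{n,k}(x)$ interlace one
another is neither needed nor reproved here.
\end{remark}

\begin{remark} \label{rem:shell}
Adin states his nonnegativity theorem for complexes in which any two
faces intersect in a face. As noted in~\cite{Ath21}, this assumption is
unnecessary. For completeness, here is the argument in our notation. For
$n=0$ we have $h_1=f_0-1\ge0$, so let $n\ge1$.

First, if a nonempty initial segment of a shelling of the boundary of the
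$n$-cube consists of $c$ pairs of opposite facets, then $c=n$. This is
clear for $n=1$. For $n\ge2$, the last facet $G$ of the segment meets the
earlier ones in $c-1$ pairs of opposite facets of $G$. These form a
nonempty initial segment of a shelling of $\partial G$, so $c-1=n-1$ by
induction.

Now let $\tau_1,\dots,\tau_r$ be a shelling of $\lL$. Among the $n$ pairs
of opposite facets of $\tau_j$, suppose that $a$, $b$ and $c$ have zero,
one and two members, respectively, in $\tau_1\cup\cdots\cup\tau_{j-1}$.
The faces which first appear in $\tau_j$ contribute
$(2m+1)^a(2m)^b(2m-1)^c$ to
$Z(m)=\sum_{\sigma\ne\varnothing}(2m-1)^{\dim\sigma}$. For $j=1$ this is
$(2m+1)^n$. For $j\ge2$ and $b=0$ it is $(2m-1)^n$, by the previous
paragraph. For $b\ge1$ it is a nonnegative combination of the products
$4m(2m-1)^{k-1}(2m+1)^{n-k}$, as one sees by writing $b-1$ of the factors
$2m$ as the average of $2m-1$ and $2m+1$. The polynomials
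$(2m-1)^k(2m+1)^{n-k}$ are linearly independent, so~(\ref{eq:Z}) and
$h_0=1$ determine the $h_k$. Hence these are nonnegative.
\end{remark}

\section{Closing remarks}
\label{sec:rem}

We end with two by-products of the proof.

\medskip
\textbf{a}. The assumption $h_{n+1}(\lL)\ge0$ served only to locate the
last root. A real polynomial of degree at most $n+1$ with $n$ real roots
is real-rooted, so $h(\sd(\lL),x)$ is real-rooted as soon as
$h_1(\lL),\dots,h_n(\lL)$ are nonnegative.

\medskip
\textbf{b}. The theorem of Brenti and Welker can be proved in the same
way. For an $n$-dimensional simplicial complex $\Delta$, they
show~\cite{BW08} that
\[ \frac{h(\sd(\Delta),x)}{(1-x)^{n+2}} \ = \
   \sum_{k=0}^{n+1}h_k(\Delta)\,r_{n,k}(x), \qquad
   r_{n,k}(x) \ = \ \sum_{m\ge0}m^k(m+1)^{n+1-k}x^m . \]
Since $r_{n,n+1}(x)=x\,r_{n,0}(x)$ and
$r_{n,k}(x)-r_{n,k+1}(x)=r_{n-1,k}(x)$, the proof of
Proposition~\ref{prop:unimodal} applies without change. The role of
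Proposition~\ref{prop:rolle} is then played by the strict interlacing of
consecutive classical Eulerian polynomials.

\end{document}
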